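\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\IR{{\mathbb R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\cp{{\rm cap}}
\addtocounter{section}{-1}
\title{\large\textbf{SHARP SOLIDIFICATION OF POROUS INTERFACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest probability with which Brownian motion in $\IR^d$, $d\ge3$, can escape through a porous interface in the sense of Nitzschner and Sznitman. For relative mesh $u$ and strength $\eta$, it is comparable to $(1-\eta)\min(1,u/\eta)^\theta$ over the whole range of both parameters. The exponent $\theta$ comes from an extremal problem for solid obstacles and is strictly smaller than $1$. We further show that the associated capacity lower bound holds with no error term once the distance to the enclosed set exceeds a constant times the ratio of mesh to strength. For soft obstacles we prove an inequality with optimal constant, for which thin spherical shells are asymptotically extremal.
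\end{abstract}

\section{Introduction}

A closed surface traps every Brownian path that starts inside it, and its capacity is at least that of any set it encloses. Nitzschner and Sznitman \cite{NS} proved that both facts survive asymptotically when the surface is finely perforated, however irregular its shape. Their \emph{solidification estimates} have become a standard tool for disconnection problems. In this article we find the exact order of the leak in the first fact, and we show that the second fact requires no limit.

Let us recall the set-up of \cite{NS}. We assume $d\ge3$, and write $B(x,r)$ for the closed sup-norm ball and $d(\cdot,\cdot)$ for the sup-distance. Under $P_x$, $X$ is a Brownian motion starting at $x$, $H_F$ is its entrance time in $F$, and $\tau_\ve=\inf\{s\ge0;\,|X_s-X_0|_\infty\ge\ve\}$. Given a non-empty bounded Borel set $U_0$, we set $U_1=\IR^d\setminus U_0$ and $S=\partial U_0$. For a non-empty compact set $A$, an integer $\ell_*\ge0$, a mesh $\ve>0$ and a strength $\eta\in(0,1)$, one defines
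\begin{align}
\cU_{\ell_*,A}&=\big\{U_0;\ |U_1\cap B(x,2^{-\ell})|\le\tfrac12|B(x,2^{-\ell})|\text{ for all }x\in A,\ \ell\ge\ell_*\big\},\label{0.1}\\
\cS_{U_0,\ve,\eta}&=\big\{\Sigma\text{ compact};\ P_y[H_\Sigma<\tau_\ve]\ge\eta\text{ for all }y\in S\big\},\label{0.2}\\
\cV_{U_0,\ve,\eta}&=\big\{V\ge0;\ E_y\big[e^{-\int_0^{\tau_\ve}V(X_s)ds}\big]\le1-\eta\text{ for all }y\in S\big\},\label{0.3}
\end{align}
where $\ell$ is an integer and $V$ is measurable and locally bounded. The worst escape probabilities for hard and soft obstacles are
\begin{equation}\label{0.4}
\Psi_{\rm hard}(u,\eta)=\sup P_x[H_\Sigma=\infty],\qquad
\Psi_{\rm soft}(u,\eta)=\sup E_x\big[e^{-\int_0^\infty V(X_s)ds}\big].
\end{equation}
The suprema run over $A$, $\ell_*$, $\ve\le u2^{-\ell_*}$, $U_0\in\cU_{\ell_*,A}$, $x\in A$, and over $\Sigma\in\cS_{U_0,\ve,\eta}$, respectively $V\in\cV_{U_0,\ve,\eta}$. They do not change if one fixes $A=\{0\}$.

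Theorem 3.1 of \cite{NS} states that both quantities tend to $0$ with $u$ when $\eta$ is fixed. Corollary 3.4 there deduces that $\cp(\Sigma)\ge(1-o(1))\cp(A)$. An asymptotic bound on the Dirichlet distance between the two equilibrium potentials was added in \cite{CN20}. The estimates were extended to uniformly elliptic conductances in \cite{CN21}, to percolation clusters in \cite{CLN}, and to certain Riesz capacities in \cite{CMN}. As far as we know, the order of \eqref{0.4} has not been determined. Regular examples, such as the circular Faraday cage of \cite{CHT}, suggest a rate linear in $u$.

Our main result is Theorem \ref{theo3.1}. It shows that both quantities in \eqref{0.4} satisfy
\begin{equation}\label{0.5}
c\,(1-\eta)\Big(1\wedge\frac u\eta\Big)^{\theta}\le\Psi(u,\eta)\le C\,(1-\eta)\Big(1\wedge\frac u\eta\Big)^{\theta}
\quad\text{for all }u>0,\ 0<\eta<1,
\end{equation}
where $c$, $C$ and $\theta$ depend only on $d$. In particular, interfaces of vanishing strength solidify uniformly if and only if $u/\eta\to0$. The exponent is defined by an extremal problem in which no porosity appears, see Proposition \ref{prop2.1}. We have no closed formula for it, but we prove that
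\begin{equation}\label{0.6}
0<\theta<1,
\end{equation}
and that $\theta$ is exponentially small in high dimension. The linear rate therefore fails in the class \eqref{0.1}. It does hold when $A$ stays at a distance from $U_1$, see Remark \ref{rem3.5}.

Such a distance condition is the one used for disconnection in Section 4 of \cite{NS}, and under it the capacity bound becomes exact. Write $h_K$ for the equilibrium potential of $K$, and $\cE(f)=\frac12\int|\nabla f|^2$. In Theorem \ref{theo4.1} we show that if $d(A,U_1)\ge\delta$ and $\kappa=C_0\,\ve/(\eta\delta)\le1$, then every $\Sigma\in\cS_{U_0,\ve,\eta}$ satisfies
\begin{equation}\label{0.7}
\cp(\Sigma)\ \ge\ \cp(A)+\frac{1-\kappa}{1+\kappa}\;\cE(h_\Sigma-h_A)\ \ge\ \cp(A).
\end{equation}
The condition on $\kappa$ is optimal up to the value of the dimensional constant $C_0$.

For soft obstacles we also obtain a best constant. By Theorem \ref{theo5.1}, for every continuous compactly supported $V\ge0$,
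\begin{equation}\label{0.8}
E_x\big[e^{-\int_0^\infty V(X_s)ds}\big]\le\Big(1+\frac2{d-2}\,\inf_\gamma\int_\gamma|z-x|\,V(z)\,|dz|\Big)^{-1},
\end{equation}
where $\gamma$ ranges over the paths from $x$ to infinity. Thin spherical shells centered at $x$ give equality in the limit.

The proofs do not use the resonance sets of \cite{NS}. Let $v$ be the survival probability and $w$ the Green function of the killed motion. Then $v(x)$ is half the flux through the interface of the \emph{current} $J=w\nabla v-v\nabla w$. For any $t>0$, the positive and negative parts of $w-tv$ are subharmonic off the pole, whatever the obstacles. The monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, in the form of \cite{CJK}, then bounds $|J|$ by a multiple of $\sqrt{wv}$. The integrals of $w$ and $v$ near the interface are in turn controlled by the total amount of killing.

Product bounds for the harmonic measures on the two sides of a solid boundary are classical, see \cite{BCGJ} in the plane and \cite{KPT} for the use of \cite{ACF} in higher dimension. Here we apply such a bound across the level sets of $w/v$. We also borrow De Giorgi's isoperimetric argument \cite{DG} in Section 3, and the doubling of variables of \cite{IL}, a counterpart of mirror coupling \cite{Ke}, in Section 5.

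The article is organized as follows. Section 1 develops the estimates on currents. Section 2 introduces $\theta$ and proves \eqref{0.6}. Sections 3, 4 and 5 contain the proofs of \eqref{0.5}, \eqref{0.7} and \eqref{0.8}.

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may vary from line to line. Constants with a subscript keep their value.

\section{Currents}

The main outcome of this section is Proposition \ref{prop1.3}, which shows that the survival probability is small on average over $U_0$, with no assumption on $U_0$. We first fix some notation.

We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure, $\fint$ for averages, and $T_B$ for the exit time from the interior of a box $B$. The Green function of $\frac12\Delta$ is $g(x,y)=g(x-y)=g(e_1)|x-y|^{2-d}$. Capacity is normalized accordingly, so that $\cp(K)=\cE(h_K)$ and $h_K(x)/g(x)\to\cp(K)$ at infinity, see \cite{PS}.

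A \emph{potential} is a bounded, compactly supported, measurable function $V\ge0$. We set
\[
Z_t=\exp\Big\{-\int_0^tV(X_s)\,ds\Big\},\qquad v_V(x)=E_x[Z_\infty],
\]
and let $g_V\le g$ be the symmetric Green function of $-\frac12\Delta+V$. The function $v_V$ is positive, solves $\frac12\Delta v=Vv$, and tends to $1$ at infinity. Solutions are understood in $W^{2,p}_{\rm loc}$ for all $p<\infty$, and are thus $C^1$. For two potentials, the resolvent identity reads
\begin{equation}\label{1.1}
v_{V'}(x)-v_V(x)=\int g_V(x,y)\,(V-V')(y)\,v_{V'}(y)\,dy.
\end{equation}
When one of them vanishes, it gives
\begin{equation}\label{1.2}
\int g_V(x,y)V(y)\,dy=1-v_V(x)=\int g(x,y)V(y)v_V(y)\,dy.
\end{equation}
Let $M(r)=\sup_{B(0,r)}v_V$. Testing the equation against a cut-off function $\zeta$, and against $\zeta^2v_V$, yields
\begin{equation}\label{1.3}
\int_{B(0,r)}Vv_V\le Cr^{d-2}M(2r),\qquad\int_{B(0,r)}|\nabla v_V|^2\le Cr^{d-2}M(2r)^2.
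\end{equation}

We will use the following theorem of Caffarelli, Jerison and Kenig \cite{CJK}, see also Chapter 2 of \cite{PSU}. If $f_\pm\ge0$ are continuous on the Euclidean unit ball, $f_+f_-=0$, and $\Delta f_\pm\ge-1$ in the sense of distributions, then for $0<s\le\frac12$,
\begin{equation}\label{1.4}
\frac1{s^4}\int_{|x|<s}\frac{|\nabla f_+|^2}{|x|^{d-2}}\int_{|x|<s}\frac{|\nabla f_-|^2}{|x|^{d-2}}\le C\Big(1+\int_{|x|<1}(f_+^2+f_-^2)\Big)^2.
\end{equation}

\begin{lem}\label{lem1.1}
Let $V$ be a potential and $f\ge0$ a bounded function. Assume that $w,v\ge0$ solve $\frac12\Delta w=Vw-f$ and $\frac12\Delta v=Vv$ near $B=B(z,r)$. Set $w^*=\sup_Bw+r^2\sup_Bf$ and $v^*=\sup_Bv$. Then $J=w\nabla v-v\nabla w$ satisfies
\begin{equation}\label{1.5}
|J(z)|\le\frac Cr\,\big(w(z)\,v(z)\,w^*v^*\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
If $w$ or $v$ vanishes at $z$, so does its gradient, and $J(z)=0$. Otherwise set $t=w(z)/v(z)$ and $\psi=w-tv$, so that $\psi(z)=0$ and $J(z)=-v(z)\nabla\psi(z)$. Since $\frac12\Delta\psi=V\psi-f$, Kato's inequality gives $\Delta\psi^+\ge-2f$ and $\Delta\psi^-\ge0$. We can thus apply \eqref{1.4} to
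\[
f_+(x)=\frac{\psi^+(z+rx)}{2w^*},\qquad f_-(x)=\frac{\psi^-(z+rx)}{tv^*},
\]
which are both at most $1$. As $\psi$ is $C^1$, the left side of \eqref{1.4} tends to $c\,r^4|\nabla\psi(z)|^4/(tw^*v^*)^2$ when $s\to0$. Hence $r^2|\nabla\psi(z)|^2\le Ctw^*v^*$, which is \eqref{1.5}.
\end{proof}

Thin parts of $U_0$ may be almost invisible to Brownian motion, see Remark 3.6 of \cite{NS}. We therefore weigh the interface with the product of the two local densities,
\[
q(z)=q_\ve(z)=\frac{|B(z,\ve)\cap U_0|\;|B(z,\ve)\cap U_1|}{|B(z,\ve)|^2}.
\]
For $0<\eta\le1$, we call a potential \emph{$(\ve,\eta)$-absorbing} if
\begin{equation}\label{1.6}
\fint_{B(z,\ve)}\big(1-E_x[Z_{T_{B(z,3\ve)}}]\big)\,dx\ge\eta\,q_\ve(z)\quad\text{for all }z\in\IR^d.
\end{equation}

\begin{lem}\label{lem1.2}
Every potential in $\cV_{U_0,\ve,\eta}$ is $(\ve,c\eta)$-absorbing. Moreover, if $V$ is $(\ve,\eta)$-absorbing, $f\ge0$ is bounded, and $w\ge0$ solves $\frac12\Delta w=Vw-f$ near $B=B(z,4\ve)$, then
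\begin{equation}\label{1.7}
q_\ve(z)\sup_{B(z,\ve)}w\le C\ve^2\Big(\frac1\eta\fint_BVw+\sup_Bf\Big).
\end{equation}
\end{lem}

\begin{proof}
By scaling we take $\ve=1$. Let $x\in B(z,1)\cap U_0$. By the lower bound on the Dirichlet heat kernel, with $P_x$-probability at least $c\,|B(z,1)\cap U_1|$ one has $X_1\in U_1$ and $T_{B(z,2)}>1$. On this event $H_S<T_{B(z,2)}$. The strong Markov property at $H_S$ and \eqref{0.3} give the first claim. This step is as in Lemma 3.2 of \cite{NS}.

For the second claim, let $G_B$ be the Green operator of the interior of $B$, and set
\[
\widetilde V=V1_{B(z,3)},\qquad k(x)=1-E_x\big[e^{-\int_0^{T_B}\widetilde V(X_s)ds}\big],\qquad\mu=\widetilde V(1-k).
\]
Then $k=G_B\mu\le1$ and $\mu\le V$. By \eqref{1.6}, $\eta q(z)\le C\int_Bk\le C\int\mu$. The harmonic extension $h\ge0$ of $w|_{\partial B}$ equals $w+G_B(Vw)-G_Bf$. By the symmetry of $G_B$,
\[
\int h\mu\le\int w\mu+\int_BkVw\le2\int_BVw.
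\]
Harnack's inequality on $B(z,3)$ now gives $\eta q(z)\sup_{B(z,1)}h\le C\int_BVw$. Since $w\le h+C\sup_Bf$, we obtain \eqref{1.7}.
\end{proof}

Let $\varphi$ be a smooth probability density supported in $B(0,\ve)$, with $\varphi+\ve|\nabla\varphi|\le C\ve^{-d}$. Since $\nabla\varphi*1_{U_0}=-\nabla\varphi*1_{U_1}$, the smooth compactly supported function
\begin{equation}\label{1.8}
\chi=\varphi*1_{U_0}\quad\text{satisfies}\quad|\nabla\chi|\le Cq_\ve/\ve.
\end{equation}

\begin{prop}\label{prop1.3}
If $V$ is $(\ve,\eta)$-absorbing, then for all $r\ge\ve$,
\begin{equation}\label{1.9}
r^{-d}\int_{B(0,r)\cap U_0}v_V\le C\,\frac\ve\eta\,\sum_{k\ge0}\frac{M(2^kr)}{2^kr}.
\end{equation}
\end{prop}

\begin{proof}
Set $v=v_V$, $f=r^{-d}1_{B(0,r)}$ and $w=\int g_V(\cdot,y)f(y)\,dy$. Then $w(x)\le C(r\vee|x|)^{2-d}$, and $\int Vw\le2^d$ by \eqref{1.2}. Integrating \eqref{1.7} over $z$ and using \eqref{1.3}, we find for $R\ge\ve$ that
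\begin{equation}\label{1.10}
\int qw\le C\frac{\ve^2}\eta,\qquad\int_{B(0,R)}q(z)\sup_{B(z,\ve)}v\;dz\le C\frac{\ve^2}\eta R^{d-2}M(16R).
\end{equation}
The current $J=w\nabla v-v\nabla w$ has divergence $2fv$. By \eqref{1.8},
\[
2\int fv\chi=-\int J\cdot\nabla\chi\le\frac C\ve\int q\,|J|.
\]
Let $D_0=B(0,r)$ and $D_k=B(0,2^kr)\setminus B(0,2^{k-1}r)$ for $k\ge1$. For $z\in D_k$ and $R=2^kr$, we apply Lemma \ref{lem1.1} in $B(z,R/4)$, where $w^*\le CR^{2-d}$ and $v^*\le M(2R)$. The Cauchy--Schwarz inequality and \eqref{1.10} give
\[
\frac1\ve\int_{D_k}q\,|J|\le\frac C{\ve R}\Big(R^{2-d}M(2R)\int qw\int_{D_k}qv\Big)^{1/2}\le C\,\frac\ve\eta\,\frac{M(16R)}R.
\]
Summing over $k$, we see that $\int fv\chi$ is bounded by the right side of \eqref{1.9}.

It remains to replace $\chi$ by $1_{U_0}$. We have
\[
|1_{U_0}-\chi|(x)\le C\ve^{-d}\int_{B(x,\ve)}|1_{U_0}(x)-1_{U_0}(y)|\,dy.
\]
When $|x-y|_\infty\le\ve$, the set of $z$ such that $x,y\in B(z,\ve)$ has volume at least $\ve^d$. By Fubini's theorem and \eqref{1.10},
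\[
\int fv\,|1_{U_0}-\chi|\le Cr^{-d}\int_{B(0,2r)}q(z)\sup_{B(z,\ve)}v\;dz\le C\,\frac{\ve^2}{\eta r^2}\,M(32r).
\]
Since $\ve\le r$, this completes the proof.
\end{proof}

We close this section by approximating hard obstacles with potentials. Given $\Sigma\in\cS_{U_0,\ve,\eta}$, let $\Sigma_n$ be its closed $\frac1n$-neighborhood and $V_n=n^31_{\Sigma_n}$. Starting from a point of $\Sigma$, the motion survives in $V_n$ up to time $\tau_{1/n}$ with probability $p_n=E_0[e^{-n\tau_1}]$, which tends to $0$. By the strong Markov property,
\begin{equation}\label{1.11}
V_n\in\cV_{U_0,2\ve,(1-p_n)\eta}\quad\text{for }n\ge1/\ve,
\end{equation}
and for any compact set $F$, possibly empty,
\begin{equation}\label{1.12}
(1-p_n)P_x[H_{F\cup\Sigma}<\infty]\le1-E_x\big[e^{-\int_0^\infty V_n(X_s)ds};H_F=\infty\big]\le P_x[H_{F\cup\Sigma_n}<\infty].
\end{equation}
The range of $X$ is almost surely closed, so $v_{V_n}(x)\to P_x[H_\Sigma=\infty]$. Hence
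\begin{equation}\label{1.13}
\Psi_{\rm hard}(u,\eta)\le\Psi_{\rm soft}(2u,\eta')\quad\text{for }0<\eta'<\eta<1.
\end{equation}

\section{Solid obstacles}

In this section we define the exponent $\theta$. It measures how well Brownian motion can avoid a solid set that fills half of each dyadic box. The point of Proposition \ref{prop2.1} is that the best avoidance probability is a pure power, up to constants.

For integer $k$, let $Q_k=B(0,2^k)$ and $T_k=T_{Q_k}$. For $n\ge0$, we call a compact set $F\subseteq Q_n$ \emph{$n$-admissible} if $|F\cap Q_k|\ge\frac12|Q_k|$ for $0\le k\le n$. We set
\begin{equation}\label{2.1}
m_n=\sup\big\{P_x[T_n<H_F];\ x\in Q_0,\ F\text{ is $n$-admissible}\big\}.
\end{equation}
By scaling, every $n$-admissible $F$ satisfies
\begin{equation}\label{2.2}
P_x[T_j<H_F]\le m_{j-k}\quad\text{for }0\le k\le j\le n\text{ and }x\in Q_k.
\end{equation}

\begin{prop}\label{prop2.1}
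The limit $\theta=-\lim_n\frac1n\log_2m_n$ exists and belongs to $(0,1)$. Moreover,
\begin{equation}\label{2.3}
2^{-\theta n}\le m_n\le C\,2^{-\theta n}\quad\text{for all }n\ge0.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{2.2} and the strong Markov property, $m_{k+n}\le m_km_n$. So $(m_n)$ is non-increasing, the limit exists, and the lower bound in \eqref{2.3} holds. Starting in $Q_0$, one has $X_1\in F\cap Q_0$ and $T_1>1$ with probability at least $c$. Thus $m_1<1$ and $\theta>0$.

To show that $\theta<1$, we perturb a half-space. The functions $1$ and $|\omega|_\infty^{-d}$ are linearly independent on the equator $\{\omega_1=0\}$ of the unit sphere, because $d\ge3$. We can thus pick a smooth function $\zeta$ on the equator with
\[
\int\zeta>0>\int\zeta\,|\omega|_\infty^{-d}.
\]
Let $\Omega_t$ be obtained from the hemisphere $\{\omega_1>0\}$ by moving its boundary outwards by $t\zeta$. The cone over $\Omega_t$ meets $Q_0$ in a set of volume $\frac1d\int_{\Omega_t}|\omega|_\infty^{-d}$, and this has negative derivative at $t=0$. The principal Dirichlet eigenvalue $\lambda_t$ of $\Omega_t$ equals $d-1$ at $t=0$, where the eigenfunction $\omega_1$ has constant normal derivative. By Hadamard's variation formula, $\lambda_t$ has derivative $-c\int\zeta<0$ at $t=0$.

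Fix a small $t>0$. The complement $F$ of the cone in $Q_n$ is then $n$-admissible. The cone carries a positive harmonic function that vanishes on its boundary and is homogeneous of degree $\alpha>0$, where $\alpha(\alpha+d-2)=\lambda_t<d-1$. Optional stopping gives $P_{e_1}[T_n<H_F]\ge c\,2^{-\alpha n}$. Hence all $m_n$ are positive, and $\theta\le\alpha<1$.

For the upper bound in \eqref{2.3} we need nearly optimal obstacles that can be glued together.

\begin{lem}\label{lem2.2}
There are $a\in(0,\frac1{10})$ and $n_0\ge2$, depending only on $d$, with the following property. For $n\ge n_0$ there is a compact set $F_n^*\subseteq Q_n\setminus B(0,1+a)$ such that $|F_n^*\cap Q_k|\ge\frac12|Q_k|$ for $1\le k\le n$, and
\begin{equation}\label{2.4}
P_y[T_n<H_{F_n^*\cup Q_0}]\ge c\,m_n\quad\text{for all }y\in\Gamma=\partial B(0,1+a).
\end{equation}
\end{lem}

\begin{proof}
For $j\ge2$ and $0<a<\frac1{10}$, consider a thick shell pierced by a tunnel,
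\[
K(a,j)=\{1+2a\le|x|_\infty\le(1-2a)2^j\}\setminus\{x_1>0,\ |x_i|<a\text{ for }i\ge2\}.
\]
Its density in $Q_k$, $1\le k\le j$, is at least $(1-2a)^d-2^{-kd}(1+2a)^d-a^{d-1}$. This exceeds $\frac12$ when $a\le a_0$, and for $k=j$ it can be made arbitrarily close to $1$. The open set $O=\mathring Q_j\setminus(Q_0\cup K(a,j))$ is connected. It contains $\Gamma$ and $\Gamma'=\partial B(0,(1-a)2^j)$.

We first note that
\begin{equation}\label{2.5}
m_{n+1}\ge c\,m_n\quad\text{for }n\ge1.
\end{equation}
Indeed, if $F$ is $n$-admissible, then $(F\cap Q_{n-1})\cup2^{n-1}K(a_0,2)$ is $(n+1)$-admissible. A path from $Q_0$ with $T_n<H_F$ reaches $\partial B(0,(1+a_0)2^{n-1})$ before entering this set. From there it leaves $Q_{n+1}$ through the tunnel with probability at least $c$.

Next, let $\ell\ge2$. Choose an $\ell$-admissible $F$ and $x\in Q_0$ such that $p(y)=P_y[T_\ell<H_F]$ satisfies $p(x)\ge m_\ell/2$. The function $p$ vanishes on $F$, and $p\le m_{\ell-1}\le Cm_\ell$ on $Q_1$ by \eqref{2.2} and \eqref{2.5}. By the strong Markov property, $p(x)$ is at most the average of $p$ over the Euclidean unit ball around $x$. It follows that $|Q_1\setminus F|\ge c_1|Q_1|$, with $c_1$ independent of $\ell$.

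We now fix $a\le a_0$ and $j$ so that $K=K(a,j)$ has density at least $1-c_1$ in $Q_j$. For $n\ge n_0=j+1$, take $\ell=n-j+1$ and $F,x$ as above, and set
\[
F'=2^{j-1}(F\setminus\mathring Q_1),\qquad F_n^*=K\cup F'.
\]
Since $|K|\ge|2^{j-1}F\cap Q_j|$, the density requirements hold.

Let $p'(y)=P_y[T_n<H_{F'}]$, and let $p''(y)$ be the probability in \eqref{2.4}. The function $p'$ is harmonic in $\mathring Q_j$, so it is at most $\beta=\max_{\Gamma'}p'$ inside $\Gamma'$. In particular $\beta\ge p'(2^{j-1}x)\ge m_\ell/2\ge m_n/2$. Starting on $\Gamma'$, the motion avoids $K\cup Q_0$ forever with probability at least $c$. Hence $p'\le p''+(1-c)\beta$ on $\Gamma'$, and $\max_{\Gamma'}p''\ge c\beta$. Harnack's inequality for $p''$ in $O$ yields \eqref{2.4}.
\end{proof}

We return to the proposition. Let $k\ge1$ and $n\ge n_0$. If $F$ is $k$-admissible, then $(F\cap Q_{k-1})\cup2^{k-1}F_n^*$ is $(k+n-1)$-admissible. The strong Markov property at the entrance time in $2^{k-1}\Gamma$ and \eqref{2.4} give $m_{k+n-1}\ge c\,m_km_n$. By iteration, $m_{1+i(n-1)}\ge(c\,m_n)^im_1$. Letting $i\to\infty$, we find $c\,m_n\le2^{-\theta(n-1)}$, and \eqref{2.3} follows.
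\end{proof}

\begin{remark}\label{rem2.3}
For large $d$ one has $\theta\le e^{-bd}$, with $b>0$ an absolute constant. To see this, set $N(\omega)=\sqrt d\,|\omega|_\infty$ on the unit sphere. The cone over $\{N>2\}$ meets $Q_0$ within $\{|x|^2<d/4\}$. By the law of large numbers, its density in $Q_0$ is below $\frac12$ for large $d$. If $\xi$ is a standard Gaussian vector, the normalized measure $s$ of $\{N\le4\}$ is at most $P[|\xi|^2>4d]+P[|\xi|_\infty\le8]$, which is exponentially small in $d$. Choose a smooth open set between $\{N\ge3\}$ and $\{N>2\}$. The test function $1\wedge(N-3)^+$ shows that one of its components has principal eigenvalue $\lambda\le ds/(1-s)$. As in the above proof, $\theta\le\lambda/(d-2)$. \hfill$\square$
\end{remark}

\section{The order of solidification}

We now combine the two previous sections to prove the main theorem. For the upper bound, we show that a suitable sublevel set of the survival probability is an admissible solid obstacle. For the lower bound, we place a porous cage of size $\ve/\eta$ at the center of a nearly optimal solid obstacle.

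\begin{thm}\label{theo3.1} (Sharp solidification)

\smallskip\noindent
Let $\theta\in(0,1)$ be as in Proposition \ref{prop2.1}, and let $\Psi$ be either $\Psi_{\rm hard}$ or $\Psi_{\rm soft}$. For all $u>0$ and $\eta\in(0,1)$,
\begin{equation}\label{3.1}
c\,(1-\eta)\Big(1\wedge\frac u\eta\Big)^{\theta}\le\Psi(u,\eta)\le C\,(1-\eta)\Big(1\wedge\frac u\eta\Big)^{\theta}.
\end{equation}
\end{thm}

By translation and dyadic scaling, the suprema in \eqref{0.4} can be computed as follows. One fixes any integer $n$, takes $x=0$ and $\ve=u2^n$, and lets $U_0$ range over the bounded Borel sets with
\begin{equation}\label{3.2}
|U_0\cap Q_k|\ge\tfrac12|Q_k|\quad\text{for all integers }k\le n.
\end{equation}
The proof rests on three lemmas. The first contains the main step.

\begin{lem}\label{lem3.2}
If \eqref{3.2} holds and $V$ is $(\ve,\eta)$-absorbing, then $v_V(0)\le C\,(2^{-n}\ve/\eta)^\theta$.
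\end{lem}

\begin{proof}
The claim is invariant under dyadic scaling. We may thus assume that $\rho=\ve/\eta$ lies in $(\rho_0/2,\rho_0]$, for a small constant $\rho_0\le1$ chosen below. We may also assume $n\ge0$, since the claim is otherwise trivial. Write $v=v_V$, and for $k\ge0$ set
\[
\Lambda=\sup_{j\ge0}2^{-\theta j}M(2^j)\in(0,1],\qquad b_k=\Lambda\,2^{\theta k},\qquad s_k=(\rho\,2^{-k})^{1/3}.
\]
It suffices to prove that $\Lambda\le C2^{-\theta n}$. Since $\theta<1$, Proposition \ref{prop1.3} gives $\fint_{Q_k}v1_{U_0}\le Cs_k^3b_k$. Therefore
\begin{equation}\label{3.3}
|U_0\cap Q_k\cap\{v>s_kb_k\}|\le Cs_k^2\,|Q_k|.
\end{equation}
Let $R_0=Q_0$ and $R_k=Q_k\setminus\mathring Q_{k-1}$ for $k\ge1$. For $L\ge1$ define the compact set
\[
F_L=\bigcup_{0\le k\le n}\{x\in R_k;\ v(x)\le Ls_kb_k\}.
\]
We have $\sum_{j\le k}s_j^2|Q_j|\le Cs_k^2|Q_k|$. So \eqref{3.2} and \eqref{3.3} imply that
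\begin{equation}\label{3.4}
|F_1\cap Q_k|\ge\big(\tfrac12-Cs_k^2\big)|Q_k|\quad\text{for }0\le k\le n.
\end{equation}

We claim that $F_L$ is $n$-admissible when $L$ is a large enough constant. Suppose that $|F_L\cap Q_k|<\frac12|Q_k|$ for some $0\le k\le n$, and recall that $|Q_k\setminus R_k|\le\frac18|Q_k|$. For small $\rho_0$, both $R_k\cap\{v\le s_kb_k\}$ and $R_k\cap\{v>Ls_kb_k\}$ then have volume at least $\frac14|Q_k|$. By \eqref{3.4}, the remaining part $D$ of $R_k$ has volume at most $Cs_k^2|Q_k|$. We apply the $L^1$-Poincar\'e inequality in $R_k$ to $v$ truncated at the levels $s_kb_k$ and $Ls_kb_k$. Together with \eqref{1.3}, this yields
\[
(L-1)s_kb_k|Q_k|\le C2^k\int_D|\nabla v|\le C\,|D|^{1/2}|Q_k|^{1/2}\,b_{k+1}\le Cs_kb_k|Q_k|.
\]
Thus $L\le C$, and the claim follows. We fix such a large $L$, which does not depend on $\rho_0$, and write $F=F_L$.

Let $0\le k\le n$ and $x\in Q_k$. Stopping the bounded submartingale $v(X_t)$ at $T_n\wedge H_F$, we obtain
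\[
v(x)\le P_x[T_n<H_F]+L\sum_{0\le j\le n}s_jb_j\,P_x[H_F\le T_n,\ X_{H_F}\in R_j].
\]
When $j\ge k+2$, the last event forces $T_{j-2}<H_F$. By \eqref{2.2} and \eqref{2.3}, its probability is at most $C2^{-\theta(j-k)}$. This bound is trivially true for $j\le k+1$. The first term is at most $C2^{-\theta(n-k)}$. Hence
\[
2^{-\theta k}M(2^k)\le C2^{-\theta n}+C\Lambda\sum_{j\ge0}s_j\le C2^{-\theta n}+C\rho_0^{1/3}\Lambda.
\]
This also holds for $k>n$, since $v\le1$. We take the supremum over $k$ and choose $\rho_0$ small enough to absorb the last term.
\end{proof}

The second lemma produces the factor $1-\eta$.

\begin{lem}\label{lem3.3}
Let $\eta\ge\frac12$, and let $V\in\cV_{U_0,\ve,\eta}$ be a potential. There is an $(\ve,c)$-absorbing potential $V'$ such that $v_V\le C(1-\eta)\,v_{V'}$ on $\ov U_0$.
\end{lem}

\begin{proof}
We take $\ve=1$ and $V'=\lambda q_2$, where $\lambda\le1$ is a small constant. Since $q_2\ge4^{-d}q_1(z)$ on $B(z,1)$, the potential $V'$ is $(1,c\lambda)$-absorbing. Write $v=v_V$ and $v'=v_{V'}$. As $0\le V'\le1$, Harnack's inequality gives
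\begin{equation}\label{3.5}
v'(y)\le Cv'(z)\quad\text{when }|y-z|_\infty\le9.
\end{equation}
For $x\in\IR^d$, set $w=g_V(x,\cdot)$ and
\[
I(x)=\int Vwv'=E_x\Big[\int_0^\infty(Vv')(X_s)\,Z_s\,ds\Big].
\]
We have $V\in\cV_{U_0,2,1/2}$, so Lemma \ref{lem1.2} gives $q_2(z)w(z)\le C\int_{B(z,8)}Vw$ for $z\notin B(x,9)$. On $B(x,9)$ we use $w\le g(x,\cdot)$. With \eqref{3.5}, we find that $\int V'wv'\le C\lambda I(x)+Cv'(x)$. By \eqref{1.1}, $v(x)+I(x)=v'(x)+\int V'wv'$. For small $\lambda$ we conclude that
\begin{equation}\label{3.6}
v+I\le Cv'\quad\text{on }\IR^d.
\end{equation}

Let $y\in S$. By \eqref{0.3}, \eqref{3.5} and \eqref{3.6},
\[
v(y)\le(1-\eta)\sup_{B(y,1)}v\le C(1-\eta)v'(y).
\]
Moreover $E_y[\int_0^{\tau_1}V(X_s)Z_s\,ds]=1-E_y[Z_{\tau_1}]\ge\frac12$, so $v'(y)\le CI(y)$ by \eqref{3.5}. When $x\in\ov U_0$, the time $H_S$ is $P_x$-a.s.\ finite, and
\[
v(x)=E_x[Z_{H_S}v(X_{H_S})]\le C(1-\eta)E_x[Z_{H_S}I(X_{H_S})]\le C(1-\eta)I(x).
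\]
The claim now follows from \eqref{3.6}.
\end{proof}

The third lemma provides the cage. We set $r_0=2^{-1/d}\in(\frac34,1)$, so that $B(0,r_0)$ fills half of $Q_0$.

\begin{lem}\label{lem3.4}
There is a constant $C_1$ such that for each $\eta\in(0,1)$, some $\Sigma_0\subseteq Q_0$ in $\cS_{B(0,r_0),C_1\eta,\eta}$ satisfies $P_0[T_1<H_{\Sigma_0}]\ge c\,(1-\eta)$.
\end{lem}

\begin{proof}
Let $\ve\le1-r_0$, and take an $\ve/4$-net of $\partial B(0,r_0)$ with at most $C\ve^{1-d}$ points. Let $\Sigma_0$ be the union of the balls of radius $r\le\ve/4$ around these points. From any point of $\partial B(0,r_0)$, it is hit before $\tau_\ve$ with probability at least $c(r/\ve)^{d-2}$. For $\eta\le c$ we can choose $r$ so that this equals $\eta$. By subadditivity of capacity,
\begin{equation}\label{3.7}
\Sigma_0\in\cS_{B(0,r_0),\ve,\eta}\quad\text{and}\quad\cp(\Sigma_0)\le C\eta/\ve.
\end{equation}
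Since $d(0,\Sigma_0)\ge\frac12$, we get $P_0[H_{\Sigma_0}<\infty]\le\frac12$ when $\ve=C_2\eta$ with $C_2$ large. This choice is available for all $\eta$ below some constant $\eta_0$.

For $\eta\ge\eta_0$, consider $\Sigma^s=\partial Q_0\cap\{\sum_iy_i\le s\}$. Under $P_0$, let $Y$ be the minimum of $\sum_iy_i$ over the points of $\partial Q_0$ visited up to time $T_1$. Each set $\partial Q_0\cap\{\sum_iy_i=s\}$ lies in finitely many affine spaces of codimension two, and is polar. So $Y$ has no atom, and $P_0[T_1<H_{\Sigma^s}]=P_0[Y>s]$ takes every value in $(0,1)$. Choose $s$ so that it equals $c(1-\eta)$. If $c$ is small, Harnack's inequality in $\mathring Q_0$ gives $P_y[T_1<H_{\Sigma^s}]\le1-\eta$ on $B(0,r_0)$. As $T_1\le\tau_3$ for such starting points, $\Sigma^s\in\cS_{B(0,r_0),3,\eta}$. The lemma follows with $C_1=C_2\vee(3/\eta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3.1}]
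By \eqref{1.13} and the continuity in $\eta$ of the bounds in \eqref{3.1}, it suffices to bound $\Psi_{\rm soft}$ from above and $\Psi_{\rm hard}$ from below.

Let $U_0$ satisfy \eqref{3.2}, so that $0\in\ov U_0$, and let $V\in\cV_{U_0,\ve,\eta}$ with $\ve=u2^n$. Multiplying $V$ by the indicator of $\{d(\cdot,S)\le\ve\}$ gives a potential in the same class and does not decrease the survival probability. For $\eta<\frac12$, the upper bound follows from Lemmas \ref{lem1.2} and \ref{lem3.2}, together with $v_V\le1$. For $\eta\ge\frac12$, we use Lemma \ref{lem3.3} and then apply Lemma \ref{lem3.2} and the bound $v_{V'}\le1$ to $V'$.

For the lower bound, let $n\ge n_0$ be minimal with $u2^n\ge C_1\eta$. Then $2^{-n}\ge c\,(1\wedge u/\eta)$. With the sets of Lemmas \ref{lem2.2} and \ref{lem3.4}, define
\[
F=F_{n+1}^*\cap Q_n,\qquad U_0=F\cup B(0,r_0),\qquad\Sigma=F\cup\Sigma_0.
\]
Then \eqref{3.2} holds. Since $\partial U_0\subseteq F\cup\partial B(0,r_0)$, we also have $\Sigma\in\cS_{U_0,u2^n,\eta}$. The motion avoids $\Sigma$ if it first reaches $\Gamma$ before $\Sigma_0$, then reaches $\partial Q_{n+1}$ before $F_{n+1}^*\cup Q_0$, and afterwards never enters $Q_n$. By the strong Markov property, \eqref{2.4} and \eqref{2.3},
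\[
P_0[H_\Sigma=\infty]\ge c\,(1-\eta)\,m_{n+1}\ge c\,(1-\eta)\,(1\wedge u/\eta)^\theta.\qedhere
\]
\end{proof}

\begin{remark}\label{rem3.5}
1) The proof of Corollary 3.4 of \cite{NS} shows that $\cp(\Sigma)\ge\cp(A)\inf_{x\in A}P_x[H_\Sigma<\infty]$. For $A$ and $\Sigma$ as in \eqref{0.4}, we thus get
\[
\cp(\Sigma)\ge\big(1-C(1-\eta)(u/\eta)^\theta\big)\cp(A).
\]

\noindent
2) The rate is sublinear only because \eqref{0.1} lets $U_1$ come close to $A$. If $d(x,U_1)\ge\delta\ge2\ve$, the subharmonic function $v_V$ is bounded at $x$ by $C\delta^{-d}\int_{B(x,\delta)\cap U_0}v_V$. Proposition \ref{prop1.3}, Lemmas \ref{lem1.2} and \ref{lem3.3}, and \eqref{1.11} then bound the escape probability by $C(1-\eta)\,\ve/(\eta\delta)$, for hard and soft obstacles alike. \hfill$\square$
\end{remark}

\section{Capacity}

This section is devoted to \eqref{0.7}. Rather than bounding escape probabilities point by point, we compare what $A$ adds to the capacity of $\Sigma$ with what $\Sigma$ adds to the capacity of $A$. The first of these quantities is again the flux of a current.

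\begin{thm}\label{theo4.1} (Capacity lower bound without loss)

\smallskip\noindent
There is a constant $C_0$ with the following property. Let $A$ be a non-empty compact set with $d(A,U_1)\ge\delta>0$, let $\Sigma\in\cS_{U_0,\ve,\eta}$, and assume that $\kappa=C_0\,\ve/(\eta\delta)\le1$. Then
\begin{equation}\label{4.1}
\cp(A\cup\Sigma)-\cp(\Sigma)\le\kappa^2\big(\cp(A\cup\Sigma)-\cp(A)\big),
\end{equation}
and
\begin{equation}\label{4.2}
\cp(\Sigma)\ge\cp(A)+\frac{1-\kappa}{1+\kappa}\;\cE(h_\Sigma-h_A).
\end{equation}
\end{thm}

\begin{proof}
We take $C_0\ge40$, so that $\ve\le\delta/40$. Let $F\supseteq A$ be the closure of a smooth open set, contained in the $\delta/4$-neighborhood of $A$, and let $D=\IR^d\setminus F$. Let $V=V_n$ be as in \eqref{1.11}, with $n$ large. By Lemma \ref{lem1.2}, $V$ is $(2\ve,c\eta)$-absorbing. We use the functions $q$ and $\chi$ at scale $2\ve$. On $\ov D$ we define
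\begin{align*}
v(x)&=E_x[Z_\infty;H_F=\infty],&\ov v(x)&=P_x[H_F=\infty],\\
w(x)&=v_V(x)-v(x),&\ov w(x)&=E_x[v_V(X_{H_F});H_F<\infty].
\end{align*}
Then $0\le v\le\ov v$ and $0\le w\le\ov w$. In $D$, the functions $v,w$ are annihilated by $\frac12\Delta-V$, while $\ov v,\ov w$ are harmonic. All four are $C^1$ up to $\partial F$, where $v=\ov v=0$ and $w=\ov w=v_V$. They are also harmonic near infinity, so the limits
\[
\alpha=\lim_{|x|\to\infty}\frac{w(x)}{g(x)},\qquad\beta=\lim_{|x|\to\infty}\frac{\ov v(x)-v(x)}{g(x)}
\]
exist, and the corresponding expansions can be differentiated.

The current $J=w\nabla v-v\nabla w$ is divergence free in $D$, with flux $2\alpha$ through large spheres. Let $\partial_n$ be the normal derivative on $\partial F$ pointing into $D$. Since $\chi=1$ near $F$,
\begin{equation}\label{4.3}
2\alpha=\int_{\partial F}v_V\,\partial_nv=-\int_DJ\cdot\nabla\chi.
\end{equation}
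We next check that
\begin{equation}\label{4.4}
\int_DVv\,\ov v=\beta,\qquad\int_DVw\,\ov w\le\alpha.
\end{equation}
The equality is Green's formula for $v$ and $\ov v$, to which only infinity contributes. For $w$ and $\ov w$ only $\partial F$ contributes, and we get
\begin{align*}
2\int_DVw\,\ov w&=\int_{\partial F}\big(v_V\,\partial_nv-v_V\,\partial_nv_V+\ov w\,\partial_n\ov w\big)\\
&=2\alpha-\int_F\big(|\nabla v_V|^2+2Vv_V^2\big)-\int_D|\nabla\ov w|^2\le2\alpha.
\end{align*}

If $q(z)>0$, then $d(z,U_1)\le2\ve$, so $B(z,\delta/2)\subseteq D$. By Harnack's inequality, $\ov v$ and $\ov w$ vary by at most a constant factor on $B(z,\delta/4)$, which contains $B(z,8\ve)$. Lemma \ref{lem1.1} thus gives $|J|\le C\delta^{-1}(w\,\ov w\,v\,\ov v)^{1/2}$ on $\{q>0\}$. For the same reason, \eqref{1.7} and \eqref{4.4} give
\[
\int q\,w\,\ov w\le C\frac{\ve^2}\eta\,\alpha,\qquad\int q\,v\,\ov v\le C\frac{\ve^2}\eta\,\beta.
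\]
By \eqref{4.3}, \eqref{1.8} and the Cauchy--Schwarz inequality,
\[
2\alpha\le\frac C\ve\int q\,|J|\le\frac{C\ve}{\eta\delta}\sqrt{\alpha\beta}.
\]
Hence $\alpha\le\kappa^2\beta$, if $C_0$ is large enough.

We now divide \eqref{1.12} by $g(x)$ and let $|x|\to\infty$, both for $F$ and for the empty set. Capacity is continuous along decreasing sequences of compact sets. So, as $n\to\infty$,
\[
\alpha\to\cp(F\cup\Sigma)-\cp(\Sigma),\qquad\beta\to\cp(F\cup\Sigma)-\cp(F).
\]
Letting $F$ decrease to $A$ proves \eqref{4.1}.

From now on, let $\alpha$ and $\beta$ denote the two differences of capacities in \eqref{4.1}. For compact sets $K\subseteq K'$ one has $\cE(h_{K'}-h_K)=\cp(K')-\cp(K)$. The triangle inequality through $h_{A\cup\Sigma}$ gives $\cE(h_\Sigma-h_A)\le(\sqrt\alpha+\sqrt\beta)^2$. Since $\sqrt\alpha\le\kappa\sqrt\beta$,
\[
\cp(\Sigma)-\cp(A)=\beta-\alpha\ge\frac{1-\kappa}{1+\kappa}\,(\sqrt\alpha+\sqrt\beta)^2,
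\]
and \eqref{4.2} follows.
\end{proof}

\begin{remark}\label{rem4.2}
The threshold $\ve/\eta$ for the distance has the right order. Take $A=Q_{-1}$, $U_0=B(0,r_0)$, $\delta=\frac14$, and $\Sigma_0$ as in \eqref{3.7}, with $\ve$ and $\eta$ small. Then $\cp(\Sigma_0)/\cp(A)\le C\eta\delta/\ve$, which is less than $1$ as soon as $\ve/(\eta\delta)$ exceeds a constant. \hfill$\square$
\end{remark}

\section{Spherical shells}

When $w$ is the Green function itself, Lemma \ref{lem1.1} has a global version with the best constant. In this section we prove this version and deduce \eqref{0.8}. We then show in Corollary \ref{cor5.3} that the resulting bound is attained in the limit by spherical shells.

\begin{thm}\label{theo5.1}
Let $V$ be a potential and $x\in\IR^d$. Let $\phi\ge0$ be a compactly supported Lipschitz function with $|\nabla\phi(z)|\le|z-x|\,V(z)$ for almost every $z$. Then
\begin{equation}\label{5.1}
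v_V(x)\le\Big(1+\frac{2\,\phi(x)}{d-2}\Big)^{-1}.
\end{equation}
\end{thm}

For continuous $V$, one obtains \eqref{0.8} by letting $\phi(y)$ be the infimum of $\int_\gamma|z-x|V(z)|dz|$ over the locally rectifiable paths from $y$ to infinity. The following lemma takes the place of \eqref{1.4}.

\begin{lem}\label{lem5.2}
Let $t>0$, and let $\psi\in C^2(\IR^d\setminus\{0\})$ be positive near $0$ and negative near infinity. Assume that $\psi\Delta\psi\ge0$ and $-t\le\psi\le g$. Then at every zero $z$ of $\psi$,
\begin{equation}\label{5.2}
|\nabla\psi(z)|\le(d-2)\,|z|^{-1}\sqrt{t\,g(z)}.
\end{equation}
\end{lem}

\begin{proof}
Set $\nu=(d-2)/2$. On the cylinder $\IR\times\mathbb S^{d-1}$, with its product metric, geodesic distance $r(\cdot,\cdot)$ and Laplacian $\Delta'$, define
\[
W(s,\omega)=(t\,g(e_1))^{-1/2}\,e^{\nu s}\,\psi(e^s\omega).
\]
Then $\Delta'W-\nu^2W$ is a positive multiple of $\Delta\psi$, so that
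\begin{equation}\label{5.3}
W\Delta'W\ge\nu^2W^2.
\end{equation}
Let $\Pi(x,y)=(W^+(x)W^-(y))^{1/2}$. The bounds on $\psi$ give $\Pi\le e^{\nu r/2}$. We claim that
\begin{equation}\label{5.4}
\Pi(x,y)\le2\sinh\big(\nu\,r(x,y)/2\big)\quad\text{for all }x,y.
\end{equation}

If not, there is $b>2$ such that $\Pi-h(r)$ is positive somewhere, where $h(r)=b\sinh(\nu r/2)$. On the set where it is positive, $r$ is bounded. On this set the $s$-coordinate of $x$ is also bounded above and that of $y$ is bounded below, by the signs of $\psi$ near infinity and near $0$. Hence $\Pi-h(r)$ attains a positive maximum at some $(x,y)$. There $W(x)>0>W(y)$ and $r=r(x,y)>0$.

Choose a minimizing geodesic from $x$ to $y$. It lies in a flat surface $\IR\times\mathcal C$, with $\mathcal C$ a great circle. We pick unit speed geodesics $x_i(\xi)$ from $x$ and $y_i(\xi)$ from $y$, $1\le i\le d$, with orthonormal initial velocities, as follows.
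\begin{itemize}
\item For $i=1$, the two points move away from each other along the chosen geodesic. Then $r(x_1(\xi),y_1(\xi'))\le r+\xi+\xi'$ for small $|\xi|,|\xi'|$.
\item For $i=2$, both are translated within $\IR\times\mathcal C$, perpendicularly to the geodesic and in the same direction.
\item For $i\ge3$, their spherical coordinates $\omega$ are replaced by $\omega\cos\xi+n_i\sin\xi$, where $n_3,\dots,n_d$ is an orthonormal basis of the orthogonal complement of the plane of $\mathcal C$. This multiplies the chord between them by $\cos\xi$.
\end{itemize}
For $i\ge2$ we thus have $r(x_i(\xi),y_i(\xi))\le r$. These directions are perpendicular to the geodesic, so the first variation of length also gives $r(x_i(\xi),y_i(\xi'))\le r+O(\xi^2+\xi'^2)$.

Set $a_i(\xi)=W(x_i(\xi))/W(x)$ and $b_i(\xi)=W(y_i(\xi))/W(y)$, and recall that $h$ is increasing. Moving one point at a time, maximality gives
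\[
a_1'(0)=b_1'(0)=2h'(r)/\Pi(x,y),\qquad a_i'(0)=b_i'(0)=0\ \text{ for }i\ge2.
\]
Therefore, at $\xi=0$,
\[
(\sqrt{a_ib_i})''=\tfrac12(a_i''+b_i'')-\tfrac14(a_i'-b_i')^2=\tfrac12(a_i''+b_i'').
\]
Moving both points together, maximality gives $\Pi(x,y)(\sqrt{a_1b_1})''\le4h''(r)=\nu^2h(r)$, and $(\sqrt{a_ib_i})''\le0$ for $i\ge2$. Summing over $i$ and using \eqref{5.3}, we obtain
\[
\nu^2\,\Pi(x,y)\le\frac{\Pi(x,y)}2\Big(\frac{\Delta'W(x)}{W(x)}+\frac{\Delta'W(y)}{W(y)}\Big)\le\nu^2h(r).
\]
This contradicts the positivity of the maximum, and proves \eqref{5.4}.

Consider now a zero of $W$ where $\nabla W\ne0$. In \eqref{5.4}, take $x$ and $y$ at distance $\xi$ from it in the directions $\pm\nabla W$, and let $\xi\to0$. This yields $|\nabla W|\le2\nu$, which is \eqref{5.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo5.1}]
We take $x=0$, and write $v=v_V$, $p=v(0)$, $w=g_V(0,\cdot)$ and $J=w\nabla v-v\nabla w$. We first show that
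\begin{equation}\label{5.5}
|J(z)|\le(d-2)\,|z|^{-1}\big(w(z)\,v(z)\,g(z)\big)^{1/2}\quad\text{for }z\ne0.
\end{equation}
For smooth $V$, this is Lemma \ref{lem5.2} applied to $\psi=w-tv$ with $t=w(z)/v(z)$, since $J(z)=-v(z)\nabla\psi(z)$. In general we mollify $V$. The corresponding functions $v$ and $w$ converge pointwise by the Feynman--Kac formula, and in $C^1_{\rm loc}(\IR^d\setminus\{0\})$ by interior estimates. So \eqref{5.5} persists.

The current $J$ is locally integrable, with divergence $2p\,\delta_0$. By \eqref{5.5}, the Cauchy--Schwarz inequality and \eqref{1.2},
\begin{align*}
2p\,\phi(0)=-\int J\cdot\nabla\phi&\le(d-2)\int V\sqrt{wvg}\\
&\le(d-2)\Big(\int Vw\int Vvg\Big)^{1/2}=(d-2)(1-p).
\end{align*}
Solving for $p$ gives \eqref{5.1}.
\end{proof}

As an application, we obtain an explicit form of Corollary 3.5 of \cite{NS} for starting points away from the interface. Below, ${\rm dist}$ is the Euclidean distance.

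\begin{cor}\label{cor5.3}
Assume that $U_0$ contains the open Euclidean ball with center $x$ and radius $R$. For all $a>0$ and $0<\ve\le R$,
\begin{equation}\label{5.6}
E_x\Big[\exp\Big\{-\frac a{2\ve}\int_0^\infty1\{{\rm dist}(X_s,S)\le\ve\}\,ds\Big\}\Big]\le\Big(1+\frac{2aR}{d-2}\Big)^{-1}.
\end{equation}
When $U_0$ equals this ball, the left side converges to the right side as $\ve\to0$.
\end{cor}

\begin{proof}
Let $f$ be the signed distance to $S$, counted negatively in $U_0$. It is $1$-Lipschitz and $f(x)\le-R$, so that $R+f(z)\le|z-x|$. Theorem \ref{theo5.1} thus applies to
\[
V=\frac a{2\ve}\,1\{|f|\le\ve\},\qquad\phi(z)=\frac a{2\ve}\int_{-\ve}^\ve(R+s)\,1\{s>f(z)\}\,ds.
\]
Since $\phi(x)=aR$, we obtain \eqref{5.6}.

When $U_0$ is the ball, $v=v_V$ is radial around $x$, and equals $p=v(x)$ for $r\le R-\ve$. The equation $(r^{d-1}v')'=2r^{d-1}Vv$ gives $0\le v'\le2a$, so $p\le v\le p+4a\ve$ on the support of $V$. Moreover $\int g(x,z)V(z)\,dz=2aR/(d-2)$. By \eqref{1.2}, $1-p=(p+O(\ve))\,2aR/(d-2)$, and the last claim follows.
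\end{proof}

\end{document}
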